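\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Haagerup--Musat inequalities]
{A short proof of the sharp noncommutative Khintchine-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two inequalities of Haagerup and Musat, both with
the optimal constant $\frac1{\sqrt2}$. One is the noncommutative Khintchine
inequality in $L^1$ for complex Gaussian, Steinhaus and dyadic lacunary
series. The other is its analogue for the CAR algebra over an arbitrary
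subspace of $R\oplus C$, which embeds $OH$ into the predual of the
hyperfinite type III$_1$ factor with constant at most $\sqrt2$. The lower
bounds are obtained from a single test element, the partial isometry in the
polar decomposition of a norming series. No truncation or iteration is needed.
The constant $\frac1{\sqrt3}$ for Rademacher series follows in the same way.
\end{abstract}

\maketitle

\section{Introduction}

The scalar Khintchine inequality in $L^1$ has a very short proof, going back
to Littlewood \cite{Li}. If a random variable $S$ satisfies $\Ex|S|^2=1$ and
$\Ex|S|^4\leq K$, then H\"older's inequality gives $\Ex|S|\geq K^{-1/2}$.
One may take $K=2$ for normalized Steinhaus sums and $K=3$ for normalized
Rademacher sums. The optimal constants for Rademacher sums lie deeper. They
were found by Szarek \cite{Sz} in $L^1$, and their determination in all $L^p$
was completed by Haagerup \cite{Ha1}.

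For matrix coefficients the inequality is due to Lust-Piquard \cite{Lu} when
$1<p<\infty$, and to Lust-Piquard and Pisier \cite{LPP} when $p=1$. In the
latter case the $\ell^2$-norm of the coefficients
$x=(x_1,\ldots,x_d)\in M_n^d$ is replaced by
\begin{equation}\label{sumnorm}
|||x|||^*=\inf_{x_j=v_j+z_j}\Big\{\Tr\Big(\sum_j v_j^*v_j\Big)^{1/2}
+\Tr\Big(\sum_j z_jz_j^*\Big)^{1/2}\Big\}.
\end{equation}
Haagerup and Musat \cite{HM} proved that
\begin{equation}\label{main1}
\frac1{\sqrt2}\,|||x|||^*\leq \Ex\Big\|\sum_{j=1}^d \xi_jx_j\Big\|_1
\leq |||x|||^*
\end{equation}
for independent standard complex Gaussian or Steinhaus variables $\xi_j$, and
for $\xi_j(t)=e^{i2^jt}$. They showed that both constants are optimal, and
they obtained the lower constant $\frac1{\sqrt3}$ for Rademacher variables.

Their second theorem sharpens an inequality of Junge \cite{Ju}. A closed
subspace $H$ of $R\oplus C$ determines a quasi-free state on the CAR algebra
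$\A$ over $H$, and with it a map $E:\A\to H$ (see Section~3). The theorem
says that
\begin{equation}\label{main2}
\|y\|\leq\inf\{\|Z\|: Z\in M_n(\A),\ E(Z)=y\}\leq\sqrt2\,\|y\|,
\qquad y\in M_n(H).
\end{equation}
It follows that Pisier's operator Hilbert space $OH$ embeds into the predual
of the hyperfinite type III$_1$ factor with constant at most $\sqrt2$.

Both results are proved in \cite{HM} by constructing bounded liftings,
following ideas of Pisier. A series is truncated by functional calculus, the
resulting error in its coefficients is estimated by fourth moments, and the
process is repeated on the error. This is the simplest earlier proof that we
know, and the only one that gives the sharp constants; see also the survey
\cite{PiGT} and the recent adaptation to Haar unitary matrices by Li and Shi
\cite{LS}. Other proofs of the Khintchine inequality for $p=1$ use analytic
factorization or the little noncommutative Grothendieck inequality \cite{LPP},
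extrapolation from $p>1$ \cite{PiEx}, or nested projections \cite{Fo}. The
last of these gives the lower constant $\frac12$.

We show that Littlewood's argument applies directly, if it is used on the right
series. Choose a tuple $y$ that norms $x$, and take the polar decomposition
$\sum_j\xi_jy_j=Y=U|Y|$. The one contraction $U$ serves for columns and rows at
once, because
\[
Y^*U=|Y|,\qquad UY^*=|Y^*|.
\]
Littlewood's argument bounds the expectations of these two matrices from
below, in the operator order. The extremality of $y$ then shows that the
pairing of $\sum_j\xi_jx_j$ with $U$ is at least $\frac1{\sqrt2}|||x|||^*$.
The same argument proves (\ref{main2}). There all the algebra is read off from
one formula for $E$, so we need neither a matrix model of the quasi-free state
nor a limiting argument for infinite dimensional $H$.

Several ingredients are borrowed. The fourth moment bounds, the map $E$ and,
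in an eigenbasis, the identities of Lemma~\ref{car}(iii) appear in \cite{HM}.
So do the examples in Theorem~\ref{sharp1}, the main one being due to Haagerup
and Itoh \cite{HI}. All of these are proved again below. The closest precedent
for our use of a norming tuple is Cadilhac's factorization
$x_j=\alpha y_j+y_j\beta$ with $\alpha,\beta\geq0$ \cite{Ca}, of which
Lemma~\ref{extremal} is a form without the multipliers $\alpha,\beta$.
Cadilhac combines it with a Khintchine inequality in $L^\infty$, which holds
for free Haar unitaries but not for the commuting variables in (\ref{main1}).
Polar decompositions of randomized optimal solutions also occur in the
rounding algorithms of \cite{NRV} and \cite{BKS}. Our contribution is the
observation that $U$ alone yields the sharp constant.

We write $M_n$ for the complex $n\times n$ matrices, $e_{jk}$ for the matrix
units, $\Tr$ for the trace with $\Tr(1)=n$, and $\|x\|_1=\Tr|x|$. The row and
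column spaces $R$ and $C$ are the closed spans in ${\mathcal B}(\ell^2)$ of the
$e_{1j}$ and of the $e_{j1}$, and $R\oplus C$ is their $\ell^\infty$-sum. The
dual of an operator space $H$ is normed by identifying $M_n(H^*)$ with the
completely bounded (cb) maps from $H$ to $M_n$. See \cite{PiOS} for background.

\section{The noncommutative Khintchine inequality for $p=1$}

\noindent I. Complex Gaussian, Steinhaus and lacunary series
\medskip

In this part $\xi_1,\ldots,\xi_d$ is one of the following orthonormal systems:
independent standard complex Gaussian variables; independent variables uniform
on the unit circle (Steinhaus variables); or the functions $e^{i2^jt}$ on
$([0,2\pi],dt/2\pi)$. In each case
\begin{equation}\label{moments}
\Ex(\bar\xi_j\xi_k\bar\xi_l\xi_m)
=\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{kl}
-\theta\,\delta_{jk}\delta_{kl}\delta_{lm},
\end{equation}
with $\theta=0$ for the first system and $\theta=1$ for the other two. For the
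third system, this holds because $2^j+2^l=2^k+2^m$ forces $\{j,l\}=\{k,m\}$.

\begin{theorem}[Haagerup--Musat]\label{thm1}
The inequalities \eqref{main1} hold for all $d,n\geq1$ and all $x\in M_n^d$.
\end{theorem}

For $y,z\in M_n^d$ put
\[
[y,z]=\Big(\sum_jy_j^*z_j\Big)\oplus\Big(\sum_jz_jy_j^*\Big)\in M_n\oplus M_n,
\qquad |||y|||=\|[y,y]\|^{1/2}.
\]
Thus $|||y|||$ is the larger of the operator norms of $y$ written as a block
column and as a block row. The two terms in (\ref{sumnorm}) are the trace
norms of a block column and a block row. Hence trace duality and the
Hahn--Banach theorem give the usual formula
\begin{equation}\label{duality}
|||x|||^*=\max\Big\{\Big|\sum_j\Tr(x_j^*y_j)\Big|:\ |||y|||=1\Big\}.
\end{equation}

We use two lemmas, both here and in Section~3. The first is Littlewood's
argument in its familiar polynomial form (cf.\ \cite{Be}).

\begin{lemma}\label{littlewood}
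Let $T$ be a positive random matrix with entries in $L^4$ and let $\Phi=\Ex$,
or let $\Phi$ be a positive linear map between $C^*$-algebras and $T$ a positive
element of its domain. If $K>0$ and $\Phi(T^4)\leq K\Phi(T^2)$, then
$\Phi(T)\geq K^{-1/2}\Phi(T^2)$.
\end{lemma}

\begin{proof}
For $s\geq0$ we have $2s-3s^2+s^4=s(s-1)^2(s+2)\geq0$. Substitute $T/\sqrt K$
for $s$, multiply by $K$ and apply $\Phi$. This gives
\[
2\sqrt K\,\Phi(T)\geq3\Phi(T^2)-K^{-1}\Phi(T^4)\geq2\Phi(T^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{extremal}
Let $W$ be a normed space with an $M_n\oplus M_n$-valued sesquilinear form
such that $[z,w]^*=[w,z]$, $[z,z]\geq0$ and $\|z\|^2=\|[z,z]\|$ for all
$z,w\in W$. Let $\ell\in W^*$, and let $y$ be a unit vector with
$\ell(y)=\|\ell\|$. If $u\in W$ and $\lambda>0$ satisfy
$[y,u]\geq\lambda[y,y]$, then $\re\ell(u)\geq\lambda\|\ell\|$.
\end{lemma}

\begin{proof}
Put $w=u-\lambda y$, so that $[w,y]=[y,w]\geq0$. For $t>0$ we get
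$[y-tw,y-tw]\leq[y,y]+t^2[w,w]$, and therefore
\[
\|\ell\|-t\re\ell(w)=\re\ell(y-tw)\leq\|\ell\|\,(1+t^2\|w\|^2)^{1/2}
=\|\ell\|+O(t^2).
\]
Letting $t\to0$ shows that $\re\ell(w)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By concavity of $h\mapsto\Tr h^{1/2}$ on positive matrices,
$\Ex\|\sum_j\xi_jv_j\|_1\leq\Tr(\sum_jv_j^*v_j)^{1/2}$. Taking adjoints gives
the corresponding row estimate, and the upper bound in (\ref{main1}) follows
from the triangle inequality.

For the lower bound, put $X=\sum_j\xi_jx_j$ and $\ell(z)=\sum_j\Tr(x_j^*z_j)$.
By (\ref{duality}) there is $y$ with $|||y|||=1$ and
$\ell(y)=\|\ell\|=|||x|||^*$. Set
\[
Y=\sum_j\xi_jy_j,\qquad c=\sum_jy_j^*y_j,\qquad r=\sum_jy_jy_j^*.
\]
Since $0\leq c,r\leq1$, formula (\ref{moments}) gives
\begin{equation}\label{fourth}
\Ex|Y|^4=c^2+\sum_jy_j^*ry_j-\theta\sum_j(y_j^*y_j)^2\leq2c,
\end{equation}
and symmetrically $\Ex|Y^*|^4\leq2r$. So $T=|Y|\oplus|Y^*|$ satisfies
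$\Ex T^2=[y,y]$ and $\Ex T^4\leq2\,\Ex T^2$.

Let $Y=U|Y|$ be the pointwise polar decomposition. The contraction
$U=\lim_{\delta\downarrow0}Y(\delta+|Y|)^{-1}$ is measurable. Put
$u_j=\Ex(\bar\xi_jU)$. By Lemma~\ref{littlewood},
\[
[y,u]=\Ex(Y^*U\oplus UY^*)=\Ex T\geq\frac1{\sqrt2}\,[y,y].
\]
Lemma~\ref{extremal} now gives
\[
\Ex\|X\|_1\geq\re\Ex\Tr(X^*U)=\re\ell(u)\geq\frac1{\sqrt2}\,|||x|||^*.\qedhere
\]
\end{proof}

\begin{rem}\label{lifting}
The lifting form of the theorem \cite[Proposition 2.2]{HM} follows by duality.
Given $y\in M_n^d$, extend the functional
$\sum_j\xi_jx_j\mapsto\sum_j\Tr(y_j^*x_j)$ to all integrable random matrices
without increasing its norm. This produces $Z\in M_n(L^\infty)$ with
$\Ex(\bar\xi_jZ)=y_j$ and $\|Z\|\leq\sqrt2\,|||y|||$. By the upper bound in
(\ref{main1}), every $Z$ with these coefficients has $\|Z\|\geq|||y|||$.
\end{rem}

\begin{theorem}[Haagerup--Musat]\label{sharp1}
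For each of the three systems, $\frac1{\sqrt2}$ and $1$ are the best constants
in \eqref{main1} that are independent of $d$ and $n$.
\end{theorem}

\begin{proof}
Let $d=2m+1$ and $n=\binom dm=\binom d{m+1}$. Regard the maps
\[
x_j:\Lambda^m\mathbb C^d\to\Lambda^{m+1}\mathbb C^d,\qquad
x_j\eta=e_j\wedge\eta,
\]
as $n\times n$ matrices in the standard bases. Counting indices gives
$\sum_jx_j^*x_j=\sum_jx_jx_j^*=(m+1)1$. Taking $y=x/\sqrt{m+1}$ in
(\ref{duality}), we get $|||x|||^*\geq n\sqrt{m+1}$. For a unit vector
$v\in\mathbb C^d$, the map $\sum_jv_jx_j=v\wedge\cdot$ is a partial isometry of
rank $\binom{2m}m=n(m+1)/d$, as one sees by completing $v$ to an orthonormal
basis. With $S=(\sum_j|\xi_j|^2)^{1/2}$ we have $\Ex S\leq\sqrt d$, and so
\[
\Ex\Big\|\sum_j\xi_jx_j\Big\|_1=\frac{n(m+1)}d\,\Ex S
\leq\sqrt{\frac{m+1}{2m+1}}\;|||x|||^*.
\]
Letting $m\to\infty$ settles the lower constant.

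If $|\xi_1|=1$, the upper bound is attained for $d=n=1$. In the Gaussian case
take $x_j=e_{j1}\in M_d$. Then $|||x|||^*\geq\sqrt d$, by (\ref{duality}) with
$y=x/\sqrt d$, and $\|\sum_j\xi_jx_j\|_1=S$. As $\Ex S^2=d$ and
$\Ex S^4=d(d+1)$, Lemma~\ref{littlewood} gives $\Ex S\geq d/\sqrt{d+1}$. The
decomposition $x=x+0$ in (\ref{sumnorm}) shows that in fact
$|||x|||^*=\sqrt d$. Hence $\Ex S/|||x|||^*\to1$ as $d\to\infty$.
\end{proof}

\noindent II. Rademacher series
\medskip

Let $\varepsilon_1,\ldots,\varepsilon_d$ be independent uniform random signs.

\begin{theorem}[Haagerup--Musat]\label{rademacher}
For all $d,n\geq1$ and all $x\in M_n^d$,
\[
\frac1{\sqrt3}\,|||x|||^*\leq\Ex\Big\|\sum_j\varepsilon_jx_j\Big\|_1
\leq|||x|||^*.
\]
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm1} only (\ref{fourth}) has to be changed. Now
$Y^*Y=c+\sum_{j<k}\varepsilon_j\varepsilon_k(y_j^*y_k+y_k^*y_j)$. Since
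$(b+b^*)^2\leq2(bb^*+b^*b)$ for every matrix $b$,
\[
\Ex|Y|^4=c^2+\sum_{j<k}(y_j^*y_k+y_k^*y_j)^2
\leq c^2+2\sum_jy_j^*ry_j\leq3c.
\]
Likewise $\Ex|Y^*|^4\leq3r$, and Lemma~\ref{littlewood} applies with $K=3$.
\end{proof}

\begin{rem}
Remark~\ref{lifting} carries over with $\sqrt3$ in place of $\sqrt2$. The proof
of Theorem~\ref{sharp1} shows that the upper constant $1$ is optimal and that the
best lower constant is at most $\frac1{\sqrt2}$. These are the bounds of
\cite{HM}; we do not determine the best lower constant for signs.
\end{rem}

\section{The Khintchine-type inequality for subspaces of $R\oplus C$}

Let $H$ be a closed subspace of $R\oplus C$, of any dimension, and write its
elements as $f=(f_R,f_C)$. Define an inner product on $H$, linear in the first
variable, and an operator $0\leq A\leq I$ by
\[
\langle f,g\rangle=\langle f_R,g_R\rangle+\langle f_C,g_C\rangle,\qquad
\langle Af,g\rangle=\langle f_C,g_C\rangle.
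\]
The norm on $M_n(H)$ is always the one inherited from $R\oplus C$. For
$y=\sum_jx_j\otimes f_j$ it is given by
\begin{equation}\label{Hnorm}
\|y\|^2=\max\Big\{\Big\|\sum_{j,k}\langle Af_k,f_j\rangle x_j^*x_k\Big\|,\
\Big\|\sum_{j,k}\langle(I-A)f_j,f_k\rangle x_jx_k^*\Big\|\Big\}.
\end{equation}

The CAR algebra $\A$ is the unital $C^*$-algebra generated by elements $a(f)$,
depending linearly on $f\in H$, subject to
\begin{equation}\label{CAR}
a(f)^*a(g)+a(g)a(f)^*=\langle g,f\rangle1,\qquad a(f)a(g)+a(g)a(f)=0.
\end{equation}
By a \emph{word} we mean a product of letters $a(g)$ and $a(g)^*$. By
(\ref{CAR}), every word is a linear combination of \emph{normally ordered}
words (starred letters first) whose lengths have the same parity as its own.
If $V\subseteq H$ is finite dimensional, then so is the unital $*$-algebra
$\A_V$ generated by $a(V)$.

The gauge-invariant quasi-free state $\omega$ associated with $A$ is the state
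on $\A$ determined by
\begin{equation}\label{quasifree}
\omega\big(a(f_p)^*\cdots a(f_1)^*a(g_1)\cdots a(g_q)\big)
=\delta_{pq}\det\big(\langle Ag_k,f_j\rangle\big)_{k,j};
\end{equation}
see \cite{PS,BR}. It vanishes on words of odd length. Let $\pi$ be its GNS
representation and $M=\pi(\A)''$. By Kaplansky's density theorem, composition
with $\pi$ embeds $M_*$ completely isometrically into $\A^*$. As in \cite{HM},
define a bounded linear map $E:\A\to H$ by
\begin{equation}\label{defE}
\langle E(b),f\rangle=\omega\big(a(f)^*b+b\,a(f)^*\big),\qquad f\in H.
\end{equation}
The maps $a$, $E$ and $\omega$ are applied to matrices entrywise. In particular,
$\omega:M_n(\A)\to M_n$ is a positive unital $M_n$-bimodule map.

\begin{theorem}[Haagerup--Musat]\label{thm2}
The inequalities \eqref{main2} hold for every $n\geq1$. Thus $E$ induces a
cb-isomorphism of $\A/\operatorname{Ker}E$ onto $H$ with constant at most
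$\sqrt2$. Moreover, $E^*$ maps $H^*$ into $M_*$, and
\begin{equation}\label{embedding}
\frac1{\sqrt2}\,\|\psi\|\leq\|E^*(\psi)\|\leq\|\psi\|,\qquad\psi\in M_n(H^*).
\end{equation}
\end{theorem}

The next lemma takes the place of orthonormality and of (\ref{moments}).

\begin{lemma}\label{car}
Let $f,g,h\in H$ and $b\in\A$, and let $V\subseteq H$ be a finite dimensional
subspace. Then
\begin{enumerate}
\item[(i)] $E(a(f))=f$ and $E(\A_V)\subseteq V$;
\item[(ii)] $E\big(a(f)a(g)^*a(h)\big)
=\omega\big(a(g)^*a(h)\big)f+\omega\big(a(f)a(g)^*\big)h$;
\item[(iii)] $\omega\big(a(f)^*b\big)=\omega\big(a(f)^*a(E(b))\big)$ and
$\omega\big(b\,a(f)^*\big)=\omega\big(a(E(b))\,a(f)^*\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ is a word of even length, then $E(b)=0$ and all terms in (iii) vanish.
Let $b=b_1\cdots b_m$ be a word of odd length, and let $b^{(k)}$ be the word
obtained by deleting $b_k$. Moving $a(f)^*$ through $b$ by (\ref{CAR}) gives
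$a(f)^*b+b\,a(f)^*=\sum_k(-1)^{k-1}\langle h_k,f\rangle b^{(k)}$, where the sum
runs over the unstarred letters $b_k=a(h_k)$. With the same range of summation,
\begin{equation}\label{formula}
E(b)=\sum_k(-1)^{k-1}\omega(b^{(k)})\,h_k.
\end{equation}
This proves (i) and (ii).

By linearity and continuity, it remains to check (iii) for a word
$b=a(f_p)^*\cdots a(f_1)^*a(g_1)\cdots a(g_q)$ of odd length. By
(\ref{formula}),
\[
\omega\big(a(f)^*a(E(b))\big)=\langle AE(b),f\rangle
=\sum_{k=1}^q(-1)^{p+k-1}\langle Ag_k,f\rangle\,\omega(b^{(p+k)}).
\]
If $q\neq p+1$, this sum and $\omega(a(f)^*b)$ are both zero. If $q=p+1$, the
sum is the expansion along the last column of the determinant
(\ref{quasifree}) for $\omega(a(f)^*b)$, with $f_{p+1}=f$. This proves the first
identity in (iii). The second follows from it, since the two left sides add up
to $\langle E(b),f\rangle$ by (\ref{defE}), and so do the two right sides by
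(\ref{CAR}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $y,z\in M_n(H)$ write $Y=a(y)$ and put
\[
[y,z]=\omega\big(Y^*a(z)\big)\oplus\omega\big(a(z)Y^*\big)\in M_n\oplus M_n.
\]
Formula (\ref{Hnorm}) says that $\|y\|^2=\|[y,y]\|$, so this form satisfies the
hypotheses of Lemma~\ref{extremal}. By Lemma~\ref{car}(iii),
\begin{equation}\label{adjoint}
[y,E(Z)]=\omega(Y^*Z)\oplus\omega(ZY^*),\qquad Z\in M_n(\A).
\end{equation}
If $E(Z)=y$, it follows that
\[
\omega(Z^*Z)-\omega(Y^*Y)=\omega\big((Z-Y)^*(Z-Y)\big)\geq0,
\]
and likewise $\omega(ZZ^*)\geq\omega(YY^*)$. Hence $\|y\|\leq\|Z\|$, which is
the first inequality in (\ref{main2}).

For the second, fix a nonzero finite dimensional subspace $V\subseteq H$ and a
functional $\ell$ on $M_n(V)$. Choose a unit vector $y\in M_n(V)$ with
$\ell(y)=\|\ell\|$. Let $Y=U|Y|$ be the polar decomposition of $Y=a(y)$ in the
finite dimensional $C^*$-algebra $M_n(\A_V)$. Set
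\[
c=\omega(Y^*Y),\qquad r=\omega(YY^*),\qquad T=|Y|\oplus|Y^*|,\qquad
\Phi=\omega\oplus\omega.
\]
Then $\Phi(T^2)=[y,y]=c\oplus r\leq1$. Lemma~\ref{car}(ii), applied to the
entries, gives $E(YY^*Y)=yc+ry$. So by (\ref{adjoint}),
\[
\Phi(T^4)=[y,yc+ry]
=\big(c^2+\omega(Y^*rY)\big)\oplus\big(\omega(YcY^*)+r^2\big)\leq2\,\Phi(T^2).
\]
By (\ref{adjoint}) again and Lemma~\ref{littlewood},
\[
[y,E(U)]=\Phi(T)\geq\frac1{\sqrt2}\,[y,y].
\]
Since $E(U)\in M_n(V)$ by Lemma~\ref{car}(i), Lemma~\ref{extremal} yields
$\re\ell(E(U))\geq\|\ell\|/\sqrt2$.

Let $D\subseteq M_n(V)$ be the image under $E$ of the closed unit ball of
$M_n(\A_V)$. It is compact and convex, and we have shown that
$\sup_D\re\ell\geq\|\ell\|/\sqrt2$ for every $\ell$. By separation, $D$ contains
the closed ball of $M_n(V)$ of radius $\frac1{\sqrt2}$. Every element of $M_n(H)$
lies in some $M_n(V)$, so (\ref{main2}) is proved.

As $E^*(\psi)=\psi\circ E$, the inequalities (\ref{embedding}) follow from
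(\ref{main2}) and the definition of the cb-norm. Finally, every element of $H^*$
has the form $\langle\cdot,f\rangle$. By (\ref{defE}), its image under $E^*$ is
a sum of two vector functionals in the GNS representation, and so belongs to
$M_*$.
\end{proof}

The application to $OH$ is deduced as in \cite{HM}, from the same structural
results.

\begin{cor}
Let $P$ be the hyperfinite type III$_1$ factor with separable predual. Every
subspace of a quotient of $(R\oplus C)^*$, and in particular $OH$, is
cb-isomorphic to a subspace of $P_*$ with constant at most $\sqrt2$.
\end{cor}

\begin{proof}
By reflexivity, a quotient of $(R\oplus C)^*$ is of the form $H^*$ with $H$ as
above, and Theorem~\ref{thm2} embeds it into $M_*$. The algebra $M$ is a
hyperfinite factor \cite{PS} with separable predual. Hence $M\bar\otimes P$ is a
hyperfinite factor of type III$_1$, and it is isomorphic to $P$ by the
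uniqueness theorem \cite{Ha2}. Tensoring with a normal state of $P$ embeds $M_*$
completely isometrically into $(M\bar\otimes P)_*\cong P_*$.

By results of Pisier \cite{PiOS,PiOH}, $OH$ is completely isometric to its dual
and to a subspace of a quotient of $R\oplus C$. Thus $OH$ is a quotient of some
$H\subseteq R\oplus C$, and $OH\cong OH^*\subseteq H^*$.
\end{proof}

\begin{rem}
Suppose that $H$ has an orthonormal basis $f_1,\ldots,f_d$ with
$Af_j=\nu_jf_j$ and $0<\nu_j<1$, and put $\phi_j=\langle E(\cdot),f_j\rangle$.
For $x\in M_n^d$, define $\ell(\sum_jy_j\otimes f_j)=\sum_j\Tr(x_jy_j)$. By
(\ref{Hnorm}) and the duality used for (\ref{duality}), the norm of $\ell$ on
$M_n(H)$ is
\[
|||x|||_A^*=\inf_{x_j=v_j+z_j}\Big\{
\Tr\Big(\sum_j\frac{v_jv_j^*}{\nu_j}\Big)^{1/2}
+\Tr\Big(\sum_j\frac{z_j^*z_j}{1-\nu_j}\Big)^{1/2}\Big\}.
\]
Since $\ell\circ E=\sum_jx_j\otimes\phi_j$, the inequalities (\ref{main2})
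become the weighted Khintchine inequalities
\begin{equation}\label{weighted}
\frac1{\sqrt2}\,|||x|||_A^*\leq
\Big\|\sum_jx_j\otimes\phi_j\Big\|_{M_n(\A)^*}\leq|||x|||_A^*.
\end{equation}
\end{rem}

\begin{theorem}[Haagerup--Musat]
The constants in \eqref{weighted}, and hence those in \eqref{main2}, are the
best ones valid for all $H$ and $n$.
\end{theorem}

\begin{proof}
The case $d=n=1$ suffices for both. Let $0<\nu<1$, and let $H$ be spanned by
$f_1=(\sqrt{1-\nu}\,e_{11},\sqrt\nu\,e_{11})$, so that $A=\nu I$. Then $\A=M_2$
with $a(f_1)=e_{12}$. The map $E$ annihilates the even words $e_{11}$ and
$e_{22}$, and by (\ref{formula}) also $e_{21}=a(f_1)^*$. So $\phi_1(b)=b_{12}$
and $\|\phi_1\|=1$. On the other hand, (\ref{Hnorm}) gives
$|||1|||_A^*=\max\{\nu,1-\nu\}^{-1/2}$. This equals $\sqrt2$ for $\nu=\frac12$
and tends to $1$ as $\nu\to0$.
\end{proof}

\end{document}
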